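\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\qed}{\hspace*{\fill}Q.E.D.\vskip12pt}
\def\PP{{\bf P}}
\def\CC{{\bf C}}
\def\OO{{\cal O}}
\def\HH{{\cal H}}
\def\XX{{\cal X}}
\def\MM{{\cal M}}
\def\ch{{\rm ch}}
\def\Aut{{\rm Aut}\,}

\begin{document}

\title{The generalized Franchetta conjecture for
varieties of sums of powers of cubic fourfolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The varieties $VSP(F,10)$ of decompositions of cubic forms $F$ in 6
variables into 10 cubes form a locally complete family of polarized
hyperk\"ahler fourfolds. We prove the generalized Franchetta conjecture for
this family, in every codimension: each generically defined cycle is a
polynomial in the polarization and the second Chern class, and it is
rationally trivial if it is homologically trivial. The Beauville--Voisin
conjecture follows for all members of Picard number one, in particular for
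the very general $VSP(F,10)$.
\end{abstract}

O'Grady asked whether every generically defined $0$-cycle on a polarized $K3$
surface is a multiple of the second Chern class \cite{OG}. The generalized
Franchetta conjecture (\cite{FLV1} Conjecture 1.3, see also \cite{BL})
extends this to polarized hyperk\"ahler manifolds: a cycle on the universal
family over the moduli stack that is homologically trivial on the fibers
should be rationally trivial on the fibers. This note proves the conjecture
for the family constructed by Iliev and Ranestad. We work over $\CC$, and
Chow groups have rational coefficients.

For a general cubic form $F$ in six variables, the variety of sums of powers
$VSP(F,10)$ is a hyperk\"ahler fourfold of $K3^{[2]}$-type, and these
fourfolds form a locally complete family (\cite{IR1}, \cite{IR2}). The
polarization has Beauville--Bogomolov square $38$ and divisibility $2$
(\cite{Mo}, see also \cite{Ma} Section 7). Thus the family dominates the
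moduli stack ${\cal F}$ of polarized fourfolds $(X,\ell)$ of $K3^{[2]}$-type
with these invariants, which is irreducible (see \cite{DM}). The conjecture
is known for $K3$ surfaces of certain small genera (see \cite{PSY},
\cite{Lu}). Fu, Laterveer and Vial proved it for the varieties of lines on
cubic fourfolds \cite{FLV1}, using relations found by Voisin \cite{Vo}, and
for the Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2}. Akazawa has
recently treated the Debarre--Voisin fourfolds \cite{Ak}. In both of these
families of fourfolds the generically defined cycles come from an ambient
Grassmannian. For $VSP(F,10)$ the ambient space is an open set of
$Hilb_{10}\PP^5$, so we have to find generators as well as relations.
We prove

\bigskip\noindent
{\bf Theorem.} Let ${\cal U}\to{\cal F}$ be the universal family. For every
fiber $(X,\ell)$, the image of $CH^*({\cal U})\to CH^*(X)$ has the basis
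$$1,\quad \ell,\quad \ell^2,\quad c_2(X),\quad \ell^3,\quad \ell^4,$$
and it injects into $H^*(X,{\bf Q})$.

\bigskip\noindent
On a fourfold of $K3^{[2]}$-type, a class $\ell$ of square $q$ satisfies
\begin{equation}\label{numbers}
\int\ell^4=3q^2,\quad \int\ell^2c_2=30q,\quad \int c_2^2=828,\quad
\int c_4=324.
\end{equation}
Since Chern classes are generically defined, we obtain the

\bigskip\noindent
{\bf Corollary.} For every $(X,\ell)$ in ${\cal F}$, the subring of $CH^*(X)$
generated by $\ell$ and the Chern classes of $X$ injects into cohomology, and
$$\ell\, c_2(X)=\tfrac5{19}\,\ell^3,\qquad c_2(X)^2=\tfrac{69}{361}\,\ell^4,
\qquad c_4(X)=\tfrac{27}{361}\,\ell^4 .$$
In particular the Beauville--Voisin conjecture \cite{Vo} holds for $X$ if its
Picard number is one, and so it holds for the very general $VSP(F,10)$.

\bigskip\noindent
{\bf Proof of the Theorem}. Let $\XX_B\to B$ be the family of the
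$VSP(F,10)$ over a sufficiently small dense open set $B$ of cubic forms. For
a fiber $X$, let $G^*\subset CH^*(X)$ be the image of $CH^*(\XX_B)$. It is
enough to show that $\dim G^*\le 6$. Indeed, the six classes in the Theorem
lie in $G^*$ and are independent in cohomology by (\ref{numbers}), so they
are then a basis of $G^*$. From any class on ${\cal U}$ we can therefore
subtract a polynomial in $\ell$ and $c_2(T_{{\cal U}/{\cal F}})$ so that it
becomes homologically trivial on one fiber, hence on all. The difference
vanishes on the fibers over $B$, and by specialization on all fibers over
${\cal F}$ (\cite{FLV1} Remark 2.6).

\medskip\noindent
To bound $G^*$ we use the cover $f:I\to X$ of degree $10$ whose fiber over a
decomposition of $F$ consists of its ten linear forms. We show that $G^*$ is
generated by direct images of characteristic classes of $f$ (Lemma 3). The
fibers of $f$ embed in $\PP^3$ without trisecant lines, and this reduces the
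generators to one class in each codimension, $h,k_2,k_3,k_4$ (Lemma 6).
Finally we find two relations in codimension $3$ and two in codimension $4$,
which leave only $1,h,h^2,k_2,h^3,h^4$ (Lemma 7).

\bigskip\noindent
We begin with the facts that we need from Ranestad and Voisin \cite{RV}. Let
$V\cong\CC^6$ and let $\PP=\PP(V)$ be the space of lines in $V$, so that
$F\in S^3V$ is a linear form on $S^3V^*=H^0(\OO_\PP(3))$. A subscheme
$Z\subset\PP$ is apolar to $F$ if $F$ vanishes on the space $I_Z(3)$ of cubics
containing $Z$. Let $\HH\subset Hilb_{10}\PP$ be the open set of Gorenstein
schemes that impose independent conditions on cubics. It is irreducible of
dimension $50$. The spaces $I_Z(3)$ form a bundle ${\cal G}$ of rank $46$ on
$\HH$, and the apolar pairs $(F,Z)$ form a vector bundle $\XX\to\HH$ of rank
$10$. By \cite{RV} Lemmas 2.1 and 3.4, Propositions 3.1 and 3.5 and
Corollary 3.6, a general $F$ has the following properties.
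\begin{itemize}
\item[(a)] The smooth fourfold $X=VSP(F,10)$ lies in the smooth locus of
$\HH$. It is the fiber of $\XX$ over $F$, i.e. the zero scheme of the section
of ${\cal G}^*$ defined by $F$.
\item[(b)] No scheme of length less than $10$ is apolar to $F$.
\item[(c)] The derivative of $F$ along any nonzero element of $V^*$ is a
quadric of rank at least $4$.
\end{itemize}

Let $I\subset X\times\PP$ be the universal subscheme, $f:I\to X$ the
projection, and $L$ the pullback of $\OO_\PP(1)$ to $I$. The form $F$ factors
through a map $\lambda:f_*L^3\to\OO_X$. By (b), its value $\lambda_Z$ at
$Z\in X$ is nondegenerate, in the sense that it kills no nonzero submodule of
$\OO_Z(3)$. Therefore $\lambda$ defines isomorphisms
\begin{equation}\label{duality}
L^3\cong\omega_f,\qquad f_*L^{3-i}\cong(f_*L^i)^* .
\end{equation}
By (c) the form $F$ is not a cone, so each $Z$ spans $\PP$, and
$V^*\otimes\OO_X$ is a subbundle of $f_*L$. Dualizing, we get a bundle $E$ of
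rank $4$ and an exact sequence
\begin{equation}\label{E}
0\to E\to f_*L^2\to V\otimes\OO_X\to0 .
\end{equation}
The first lemma is a form of \cite{RV} Lemma 3.8.

\bigskip\noindent
{\bf Lemma 1}. If $Z\in X$ and $\xi\subset Z$ has length at most $3$, then
$E_Z\to H^0(\OO_\xi(2))$ is surjective. In particular $Z$ embeds in $\PP^3$.

\medskip\noindent
{\bf Proof}. Let $Q_F\subset S^2V^*$ be the space orthogonal to the partial
derivatives of $F$. Its image in $H^0(\OO_Z(2))$ lies in $E_Z$. Since $\xi$
imposes independent conditions on quadrics, a linear form on
$H^0(\OO_\xi(2))$ may be viewed as an element of $S^2V$, and it has rank at
most $3$. If it kills the image of $E_Z$, then it kills $Q_F$, so it is a
derivative of $F$. By (c) it is zero. \qed

\medskip\noindent
Call a scheme of length $10$ {\it admissible} if it is curvilinear and
supported at six or more points, or Gorenstein and supported at seven or more
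points. This is an open condition. The only local Gorenstein algebra of
length at most $4$ that is not curvilinear is $\CC[s,t]/(s^2,t^2)$. So the
admissible algebras are
$$\prod_a\CC[t]/(t^{m_a})\ \ \hbox{with}\ \sum_a(m_a-1)\le4,
\quad\hbox{and}\quad A_0=\CC[s,t]/(s^2,t^2)\times\CC^6 .$$
They are all local complete intersections.

\bigskip\noindent
{\bf Lemma 2}. For general $F$, every $Z\in X$ is admissible, and only
finitely many are not curvilinear.

\medskip\noindent
{\bf Proof}. By (a) and Lemma 1, $X$ lies in the open set $\HH'\subset\HH$ of
smooth points that represent schemes of embedding dimension at most $3$.
Since $\dim\XX=60$ and $\dim S^3V=56$, a subset of codimension $c$ in $\HH'$
meets the general $X$ in dimension at most $4-c$. So we must show that in
$\HH'$ the inadmissible schemes have codimension at least $5$, and the
noncurvilinear ones at least $4$. Every deformation of a finite scheme
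$Z\subset\PP$ is locally an embedded deformation, and codimension does not
increase under pullback from a smooth variety. Hence it suffices to check
these bounds, for each $Z\in\HH'$, in one deformation of $Z$ over a smooth
analytic germ.

If $Z$ has embedding dimension at most $2$, we embed it in $\CC^2$ and use
$Hilb_{10}\CC^2$. The punctual Hilbert scheme of length $m$ in the plane is
irreducible of dimension $m-1$, and its general member is curvilinear
\cite{Br}. So the schemes supported at exactly $r$ points have codimension
$10-r$, and the noncurvilinear ones among them have codimension at least
$11-r$. A noncurvilinear Gorenstein scheme has $r\le7$, so both bounds follow.

Suppose that $Z$ has a component of embedding dimension $3$. By \cite{BE}
this component is defined near $0\in\CC^3$ by the submaximal Pfaffians of a
skew matrix $M$ of odd size. Let $M'$ vary near $0$ in the space of skew
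matrices of polynomials of degree at most $1$. The Pfaffians of $M+M'$ define
a flat deformation. At any given point of $\CC^3$ near $0$, the map sending
$M'$ to the $1$-jet of $M+M'$ is an affine isomorphism. The deformed scheme
has embedding dimension $3$ at this point in only two cases. Either $M+M'$ has
corank at least $5$ there, a condition of codimension $10$, or it has corank
$3$ and its three derivatives restrict to zero on the kernel, a condition of
codimension $3+9$. Letting the point vary, we see that embedding dimension
$3$ occurs in codimension at least $7$. We deform all such components of $Z$
independently, and conclude that the schemes of embedding dimension $3$ have
codimension at least $7$ in $\HH'$. \qed

\medskip\noindent
Let $J$ be the scheme of triples $(p,\xi,Z)$, where $Z\in X$ and
$p\in\xi\subset Z$ with $\xi$ of length $2$. For general $F$, both $I$ and
$J$ are smooth of pure dimension $4$. In fact, near an admissible $Z$ the
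conditions $p\in Z$ and $\xi\subset Z$ are given by $5$ and $10$ equations
respectively. Their differentials along $\HH$ are independent, because the
normal sheaf $N_Z$ is free of rank $5$, so that $H^0(N_Z)$ maps onto
$N_Z|_p$ and $H^0(N_Z|_\xi)$. Thus the universal versions of $I$ and $J$ over
the admissible part of $\XX$ are smooth of dimension $60$, and generic
smoothness applies. We shrink $B$ so that all of the above holds for $F\in B$,
and we put
$$\nu=f^*T_X-T_I\in K(I),\qquad \nu_i=c_i(\nu).$$

\bigskip\noindent
{\bf Lemma 3}. The ring $G^*$ is generated by the classes
$f_*(\nu_{i_1}\cdots\nu_{i_r})$.

\medskip\noindent
{\bf Proof}. Let $\MM$ be the stack of admissible schemes. It is the quotient
by $GL_{10}$ of an open set in the scheme of algebra structures on
$\CC^{10}$, and it is smooth, because finite local complete intersections
are unobstructed. We use its equivariant Chow ring \cite{EG}. It has finitely
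many strata $B\Aut A$, one for each admissible algebra $A$. The \'etale
stratum is dense, so $B\Aut A$ has codimension $\dim\Aut A$.

Let $\XX^\circ\subset\XX$ be the open set where $Z$ is admissible and
$\lambda_Z$ is nondegenerate. It contains $\XX_B$ as an open subset, and the
natural map $\XX^\circ\to\MM$ is smooth. We claim that
$CH^*(\MM)\to CH^*(\XX^\circ)$ is surjective. By the localization sequence it
suffices to prove this over each stratum.

Fix $A$ and a nondegenerate linear form $\lambda_0$ on $A$. The group
$A^\times\rtimes\Aut A$ acts on linear forms, with the units acting through
their cubes. Let $\Gamma$ be the stabilizer of $\lambda_0$. Any two
nondegenerate forms differ by a unit, and the cube map on $A^\times$ is
surjective with finite kernel. Hence $\Gamma\to\Aut A$ is surjective with
finite kernel, and $CH^*(B\Aut A)\cong CH^*(B\Gamma)$. For a pair $(F,Z)$ over
the stratum, the choices of an isomorphism $\OO_Z\cong A$ and a trivialization
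of $\OO_Z(1)$ that turn $\lambda_Z$ into $\lambda_0$ form a $\Gamma$-torsor.
A pair with such a choice is the same thing as a linear map $v:V^*\to A$ in a
certain open set $U\subset{\rm Hom}(V^*,A)$: the map $v$ gives the embedding
of $Z$, and $F(\alpha\beta\gamma)=\lambda_0(v(\alpha)v(\beta)v(\gamma))$.
So the preimage of the stratum is $U/\Gamma$, where $U$ is open in a linear
representation of $\Gamma$. Therefore $CH^*(B\Gamma)$ maps onto its Chow ring,
and the claim is proved.

It remains to find generators of $CH^*(\MM)$ up to degree $4$. The cotangent
complex of $f:I\to X$ has class $-\nu^*$, so the following lemma completes
the proof. \qed

\medskip\noindent
The classes in this lemma are the Landweber--Novikov classes of the theory of
multisingularities (\cite{Ka}, \cite{Oh}). We test them on symmetry groups of
singularities, as in Rim\'anyi's restriction method \cite{Ri}.

\bigskip\noindent
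{\bf Lemma 4}. Let $\varphi$ be the universal finite scheme over $\MM$, let
${\bf L}$ be its cotangent complex, and put $P_i=i!\,\ch_i({\bf L})$. In
degrees at most $4$, the ring $CH^*(\MM)$ is freely generated by the classes
$s_\mu=\varphi_*(P_{\mu_1}P_{\mu_2}\cdots)$, where $\mu$ runs through the
partitions of $1,2,3,4$.

\medskip\noindent
{\bf Proof}. Let $\Sigma_i$ be the vector space with basis the symbols $s_\mu$
with $|\mu|=i$, and let $\Sigma=\Sigma_1\oplus\dots\oplus\Sigma_4$. The
summands have dimensions $1,2,3,5$.

For a linear algebraic group, the Chow ring of its classifying stack embeds
in that of a maximal torus, with image invariant under the normalizer
(cf. \cite{EG}). If $A=\prod\CC[t]/(t^{m_a})$, then $\Aut A$ has dimension
$\sum(m_a-1)$, and a maximal torus scales the coordinate of each nonreduced
factor, with weight $\tau_a$ say. So $CH^*(B\Aut A)$ consists of polynomials
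in the $\tau_a$ that are symmetric in factors of equal length. We count
symmetrized monomials $\prod\tau_a^{j_a}$, and find that the curvilinear
strata contribute to $\dim CH^d(\MM)$ at most the number of multisets of
pairs $(m,j)$, with $m\ge2$ and $j\ge0$, whose weights $m-1+j$ add up to $d$.
There are $i$ such pairs of weight $i$. The group $\Aut A_0$ has dimension
$4$, so the last stratum adds one class in degree $4$. Hence
$$\dim CH^d(\MM)\le\dim({\rm Sym}\,\Sigma)_d\qquad(d\le4),$$
and it suffices to show that ${\rm Sym}\,\Sigma\to CH^*(\MM)$ is injective in
these degrees.

On a factor $\CC[t]/(t^m)$ with weight $\tau$ we have
$c({\bf L})=(1+\tau)/(1+m\tau)$. So for $|\mu|=i$ the class $s_\mu$ restricts
on the torus of a curvilinear algebra to
$$\sum_a\epsilon_{m_a,i}(s_\mu)\,\tau_a^i,\qquad\hbox{where}\quad
\epsilon_{m,i}(s_\mu)=m\prod_j(1-m^{\mu_j}).$$
We regard $\epsilon_{m,i}$ as a linear form on $\Sigma$ that vanishes on the
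summands other than $\Sigma_i$. The polynomials
$\prod_j(1-m^{\mu_j})/(1-m)$ in $m$ have degree $i-1$, and their orders of
vanishing at $m=1$ take all the values $0,\dots,i-1$. So they span the
polynomials of degree less than $i$, and the forms
$\epsilon_{2,i},\dots,\epsilon_{i+1,i}$ are independent. For $i\le3$ they are
a basis of $\Sigma_i^*$.

Suppose that $\Phi\ne0$ of degree $d\le4$ lies in the kernel, and let
$\Phi_r\in{\rm Sym}^r\Sigma$ be its nonzero component with $r$ maximal. Take
positive integers $i_1,\dots,i_r$ with sum $d$, and integers
$2\le m_a\le i_a+1$. Then $\sum m_a\le8$ and $\sum(m_a-1)\le4$, so there is an
admissible curvilinear algebra whose nonreduced factors have lengths
$m_1,\dots,m_r$. Consider the coefficient of
$\tau_1^{i_1}\cdots\tau_r^{i_r}$ in the restriction of $\Phi$. Products of
fewer than $r$ generators do not contribute, so this coefficient is the
pairing of $\Phi_r$ with $\epsilon_{m_1,i_1}\cdots\epsilon_{m_r,i_r}$. All
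these pairings must vanish. If $r\ge2$ or $d\le3$, then $\Phi_r$ involves
only $\Sigma_1,\Sigma_2,\Sigma_3$, and we get the contradiction $\Phi_r=0$.

Thus $\Phi$ lies on the line in $\Sigma_4$ where
$\epsilon_{2,4},\dots,\epsilon_{5,4}$ vanish. This line is spanned by
$\varphi_*(c_2({\bf L})^2-c_1({\bf L})c_3({\bf L}))$, since on a curvilinear
factor $c_1,c_2,c_3$ are in geometric progression. But if $s$ and $t$ in
$A_0$ have weights $\tau$ and $-\tau$, then
$c({\bf L})=(1-\tau^2)/(1-4\tau^2)$, and this class restricts to
$36\tau^4\ne0$. \qed

\bigskip\noindent
We turn to the relations. They come from projecting a fiber of $f$ in
$\PP^3$ from one of its own points, and we compute them by Kleiman's method
of iteration \cite{Kl}. Pullbacks are mostly omitted from the notation. Put
$$x=c_1(L),\qquad k_i=f_*x^i,\qquad e_i=c_i(E),\qquad h=e_1,\qquad
u=h^2-k_2,$$
and let $p_i=i!\,\ch_i(\nu)$. By (\ref{duality}) we have $\nu_1=3x$. So for
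$W\in K(I)$ the Grothendieck--Riemann--Roch formula reads, in degrees at
most $3$,
\begin{equation}\label{GRR}
\ch(f_*W)=f_*\bigl(\ch(W)\exp(-3x/2)\,(1+p_2/24)\bigr).
\end{equation}
For $W=L^2$, together with (\ref{E}) and $p_2=9x^2-2\nu_2$, it gives
\begin{equation}\label{chE}
k_1=2h,\qquad \ch_2E=\tfrac12k_2-\tfrac1{12}f_*\nu_2,\qquad
\ch_3E=\tfrac1{48}f_*(x^3+xp_2).
\end{equation}

The variety $J$ is the scheme of rank one quotients of the ideal of the
diagonal in $I\times_XI$. In other words, it is the residual scheme to the
exceptional divisor $D$ in the preimage of $I\times_XI$ in the blowup of
$I\times I$ along the diagonal. Let $\pi,\pi':J\to I$ send $(p,\xi,Z)$ to $p$
and to the residual point of $\xi$. The scheme $R=J\cap D$ is the zero scheme
of $\OO(-1)\to f^*T_X$ on the bundle $D$ of lines in $T_I$. By Lemma 2 the
kernel of $df$ has dimension at most $1$, except at finitely many points where
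it has dimension $2$. So $R$ has the expected dimension $3$, and it is a
divisor on $J$. Since $\OO(D)|_D=\OO(-1)$, and since $I\times_XI$ is, as a
cycle, the sum of the diagonal and the image of $J$, we have for
$\alpha\in CH^*(I)$ and $i\ge1$
\begin{equation}\label{rules}
\pi_*R^i=(-1)^{i-1}\nu_i,\qquad \pi_*\pi'^*\alpha=f^*f_*\alpha-\alpha,\qquad
R\,\pi'^*\alpha=R\,\pi^*\alpha .
\end{equation}
Classes on $I$ are pulled back to $J$ by $\pi$, and we write
$z=\pi'^*x$ and $\nu_2'=\pi'^*\nu_2$.

The tangent bundle of the blowup relative to the first factor has class
$T_I(-D)+\OO(D)-\OO$, where $T_I$ comes from the second factor
(\cite{Fu} Lemma 15.4). The normal bundle of $J$ in the blowup is
$f^*T_X(-R)$. Therefore $\pi^*T_I-T_J=(\pi'^*\nu)(-R)-\OO(R)+\OO$, and
\begin{equation}\label{Tpi}
c(\pi^*T_I-T_J)=1+(3z-R)+(\nu_2'+R^2)+\cdots .
\end{equation}

Let $K$ be the kernel of the surjection $f^*E\to L^2$. It is a bundle of rank
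$3$ on $I$, with Chern classes
$$a_1=h-2x,\qquad a_2=e_2-2hx+4x^2,\qquad a_3=e_3-2e_2x+4hx^2-8x^3 .$$
The kernels of $H^0(\OO_\xi(2))\to H^0(\OO_p(2))$ form the line bundle
$\pi'^*L^2(-R)$ on $J$, and by Lemma 1 it is a quotient of $\pi^*K$. So we get
a morphism $j:J\to Y$ over $I$, where $Y\to I$ is the $\PP^2$-bundle of rank
one quotients of $K$. The class $\zeta=c_1(\OO_Y(1))$ pulls back to $y=2z-R$.

\bigskip\noindent
{\bf Lemma 5}. The morphism $j$ is a closed embedding.

\medskip\noindent
{\bf Proof}. Since $j$ is proper, it suffices to check this over each point
$(Z,p)\in I$. Let ${\cal I}\subset H^0(\OO_Z(2))$ be the module of sections
vanishing at $p$. The fiber of $J$ parameterizes the one-dimensional quotient
modules of ${\cal I}$. It is a closed subscheme of the projective space of
all one-dimensional quotients of ${\cal I}$, and $j$ is given on it by the
subspace $K_p=E_Z\cap{\cal I}$. Let $\eta$ be a subscheme of length $2$ of
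this fiber. Then ${\cal I}\to H^0(\OO_\eta(1))$ is a surjection of
$\OO_Z$-modules, so its kernel defines a subscheme $\xi\subset Z$ of length
$3$ that contains $p$. By Lemma 1, $E_Z$ maps onto $H^0(\OO_\xi(2))$. Hence
$K_p$ maps onto $H^0(\OO_\eta(1))$, and $j$ embeds $\eta$. \qed

\bigskip\noindent
{\bf Lemma 6}. Each $\nu_i$ is a polynomial in $x,h,k_2$. Consequently $G^*$
is generated by $h,k_2,k_3,k_4$.

\medskip\noindent
{\bf Proof}. Put $b_i=\pi_*y^i$. By (\ref{rules}),
$$b_0=9,\qquad b_1=4h-5x,\qquad b_2=4k_2-16x^2-\nu_2,$$
$$b_3=8k_3-44x^3-6x\nu_2-\nu_3 .$$
On $Y$ we have $\zeta^3-a_1\zeta^2+a_2\zeta-a_3=0$, and
$$j_*[J]=b_0(\zeta^2-a_1\zeta+a_2)+b_1(\zeta-a_1)+b_2,$$
as one sees by multiplying both sides by $1,\zeta,\zeta^2$ and pushing forward
to $I$. By Lemma 5 the self-intersection formula $j^*j_*[J]=c_2(N_{J/Y})$
applies. The normal bundle has class $j^*T_{Y/I}+\pi^*T_I-T_J$, so by
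(\ref{Tpi})
\begin{multline*}
9(y^2-a_1y+a_2)+b_1(y-a_1)+b_2\\
=(3y^2-2a_1y+a_2)+(3y-a_1)(3z-R)+\nu_2'+R^2 .
\end{multline*}
We substitute the values of $y$, $a_i$, $b_i$ and use $zR=xR$. This gives
\begin{equation}\label{tri}
\nu_2+\nu_2'=\Theta-3h(x+z)+6(x+z)^2+(2h-16x)R+2R^2,
\end{equation}
where $\Theta=8e_2-4u$. Let $n=f_*\nu_2$. Since $e_2=h^2/2-\ch_2E$, we get
$\Theta=2n/3$ from (\ref{chE}). Applying $\pi_*$ to (\ref{tri}) now gives
$$10\nu_2=6hx-12x^2+5n-6u .$$
Applying $f_*$ to this gives $10n=12u+50n-60u$, that is, $5n=6u$. Thus
\begin{equation}\label{nu2}
\nu_2=\tfrac35x(h-2x),\qquad \Theta=\tfrac45u,\qquad e_2=\tfrac35u,
\end{equation}
and (\ref{tri}) becomes
\begin{equation}\label{main}
2u-9h(x+z)+18(x^2+z^2)+30xz+5(h-8x)R+5R^2=0 .
\end{equation}
We multiply (\ref{main}) by $R^i$, $i\ge1$, and apply $\pi_*$. The result is
the recursion
$$5\nu_{i+2}=5(h-8x)\nu_{i+1}-(2u-18hx+66x^2)\nu_i ,$$
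which proves the first statement. In particular
\begin{equation}\label{nu3}
\nu_3=\tfrac35x(h^2-2u+8hx-50x^2).
\end{equation}
The classes $k_i$ and $h$ are defined on $\XX_B$, so the second statement
follows from Lemma 3 and the projection formula. \qed

\bigskip\noindent
{\bf Lemma 7}. The following relations hold in $CH^*(X)$:
\begin{align}
491k_3&=123hk_2-20h^3,\label{r1}\\
70k_3&=18hk_2-3h^3,\label{r2}\\
156k_4-10k_2^2&=h^2k_2-19hk_3,\label{r3}\\
90k_4-16k_2^2&=4h^4-23h^2k_2+51hk_3.\label{r4}
\end{align}
Consequently $G^*$ is spanned by $1,h,h^2,k_2,h^3,h^4$.

\medskip\noindent
{\bf Proof}. From (\ref{nu2}), (\ref{nu3}) and Newton's formulas we get
$$5p_2=57x^2-6hx,\qquad 5p_3=-261x^3+45hx^2+9(h^2-2u)x .$$
So (\ref{chE}) and $6\,\ch_3E=h^3-3he_2+3e_3$ give
$$120\,\ch_3E=31k_3-3hk_2,\qquad 60e_3=31k_3-39hk_2+16h^3 .$$
Likewise
$$b_2=4k_2-\tfrac15(74x^2+3hx),\qquad
b_3=8k_3-\tfrac15\bigl(34x^3+42hx^2+3(h^2-2u)x\bigr).$$

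First we pull back the equation of $\zeta$ to $J$ and apply $\pi_*$. We find
$b_3-a_1b_2+a_2b_1-9a_3=0$, which expands to
$$\tfrac15(78x^3-24hx^2)+ux=9e_3-4he_2+4hk_2-8k_3 .$$
With the values of $e_2$ and $e_3$ this is the relation
$$312x^3-96hx^2+20ux=11hk_2-67k_3$$
on $I$. Applying $f_*$ gives (\ref{r1}). Multiplying by $x$ and then applying
$f_*$ gives (\ref{r3}).

Next we multiply (\ref{main}) by $x(z-x)$. This kills the terms with $R$, and
leaves
$$2u(xz-x^2)-9h(xz^2-x^3)+18(xz^3-x^4)+12(x^2z^2-x^3z)=0 .$$
By (\ref{rules}) we have $f_*\pi_*(x^iz^l)=k_ik_l-k_{i+l}$, where $k_0=10$.
Hence
$$2u(k_1^2-10k_2)-9h(k_1k_2-10k_3)+18(k_1k_3-10k_4)+12(k_2^2-k_1k_3)=0,$$
which is (\ref{r4}).

The remaining relation comes from the symplectic form. The tangent bundle of
$\HH$ restricts on $X$ to $f_*N_{I/X\times\PP}$, and $N_{I/X\times\PP}$ has
class $\nu+6L-\OO_I$. By (a) and (\ref{duality}), the normal bundle
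${\cal G}^*$ of $X$ in $\HH$ has class $56\,\OO_X-f_*\OO_I$. Since
$f_*L=E^*+6\,\OO_X$ in $K(X)$, we obtain
\begin{equation}\label{TX}
T_X=f_*\nu+6E^*-20\,\OO_X .
\end{equation}
By (\ref{GRR}),
$$\ch_3(f_*\nu)=f_*\bigl(\tfrac16p_3-\tfrac58xp_2+\tfrac{27}8x^3\bigr)
=\tfrac1{20}(-249k_3+69hk_2-12h^3).$$
Subtracting $6\,\ch_3E$, we get $\ch_3T_X=\frac15(-70k_3+18hk_2-3h^3)$. But
$T_X\cong T_X^*$, so $\ch_3T_X=0$ in $CH^3(X)$. This is (\ref{r2}).

Finally, (\ref{r1}) and (\ref{r2}) have the unique solution
$$hk_2=\tfrac{73}{228}\,h^3,\qquad k_3=\tfrac3{76}\,h^3 .$$
The right hand sides of (\ref{r3}) and (\ref{r4}) are therefore multiples of
$h^4$. Since $156\cdot16\ne90\cdot10$, so are $k_4$ and $k_2^2$. By Lemma 6
the last statement follows, and with it the Theorem. \qed

\medskip\noindent
The computation can be checked against the known degree of the polarization,
which was not used in the lemmas. In degree $2$, formula (\ref{TX}) gives
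$5c_2(X)=9h^2-24k_2$, so $h\,c_2(X)=\frac5{19}h^3$. By (\ref{numbers}) this
forces $h$ to have square $38$. Thus $h=\ell$, and the classes $h^2k_2$,
$hk_3$, $k_2^2$ and $k_4$ have the integral degrees $1387$, $171$, $467$
and $18$.

\end{document}
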